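\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\par\noindent\underline{Proof}: }{\ $\blacksquare$\par\medskip}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the local functional equation for the Asai Rankin--Selberg integrals}
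\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beuzart-Plessis proved that, over every local field of characteristic zero, the Zeta integrals of Flicker and Kable satisfy a functional equation with Artin's Asai factors and become entire after division by the $L$-factor. We give a shorter proof. The two assertions together follow from the vanishing of certain contour integrals, and these integrals are entire functions of the inducing parameter. It is therefore enough to test them at local components of cusp forms, and Poincar\'e series supply enough of those. Neither limit multiplicities nor sharp estimates for families of Whittaker functions are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a shorter proof of the main theorem of Beuzart-Plessis \cite{BP} on the local Rankin--Selberg theory of Asai $L$-functions. We obtain the whole theorem, for Archimedean and $p$-adic fields together.

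The model is the theory for pairs of representations \cite{JPSS}, \cite{Jac}. There, the poles of a family of Zeta integrals are controlled by an Artin $L$-factor, and the constant in their functional equation is an Artin $\epsilon$-factor. The corresponding integrals for the Asai representation are due to Flicker \cite{Fli1}, \cite{Fli2} and Kable \cite{Kab}. Let $E/F$ be a quadratic extension of local fields of characteristic zero. Fix a nontrivial character $\psi'$ of $F$ and an element $\tau\in E^\times$ of trace zero, and put $\psi(z)=\psi'(\Tr_{E/F}(\tau z))$. Every nontrivial character of $E/F$ has this form. Let $\pi$ be a generic irreducible representation of $\GL_n(E)$, with central character $\omega_\pi$ and Whittaker model $\cW(\pi,\psi)$. For $W\in\cW(\pi,\psi)$ and a Schwartz--Bruhat function $\phi\in\cS(F^n)$, set
$$Z(s,W,\phi)=\int_{N(F)\backslash \GL_n(F)}W(h)\phi(e_nh)\lvert\det h\rvert_F^s\,dh,$$
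where $N$ is the upper unipotent group and $e_n=(0,\ldots,0,1)$. The dual data are $\widetilde W(g)=W(w_n{}^tg^{-1})$, with $w_n$ the antidiagonal permutation matrix, and $\widehat\phi(x)=\int_{F^n}\phi(y)\psi'(x\,{}^ty)\,dy$, with $dy$ self-dual. We have $\widetilde W\in\cW(\widetilde\pi,\psi^{-1})$.

For $p$-adic $F$, Flicker and Kable proved rationality and a functional equation, with $L$- and $\epsilon$-factors defined by the integrals themselves. The $L$-factor was identified in \cite{AR} and \cite{Mat}. The $\epsilon$-factor was identified for supercuspidal $\pi$ in \cite{AKMSS}, and for $n=2$ in \cite{CCI}. The remaining $p$-adic cases and the Archimedean theory were settled in \cite{BP}. To state the result, write $L(s,\pi,\As)$ and $\epsilon(s,\pi,\As,\psi')$ for the Artin factors and $\lambda_{E/F}(\psi')$ for the Langlands constant, and put
$$d=\frac{n(n-1)}{2},\qquad c(s,\pi)=\omega_\pi(\tau)^{n-1}\lvert\tau\rvert_E^{d(s-1/2)}\lambda_{E/F}(\psi')^{-d}.$$
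We call $\pi$ \emph{nearly tempered} if it is induced from unitary square-integrable representations twisted by powers $\lvert\det\rvert_E^{\lambda_j}$ with $\lvert\Re\lambda_j\rvert<1/4$.

\begin{theointro}[Beuzart-Plessis]\label{main}
Let $W\in\cW(\pi,\psi)$ and $\phi\in\cS(F^n)$.
\begin{enumerate}[(i)]
\item $Z(s,W,\phi)$ converges absolutely for large $\Re s$ and continues meromorphically to $\C$.
\item One has
$$\frac{Z(1-s,\widetilde W,\widehat\phi)}{L(1-s,\widetilde\pi,\As)}=c(s,\pi)\,\epsilon(s,\pi,\As,\psi')\,\frac{Z(s,W,\phi)}{L(s,\pi,\As)}.$$
\item The quotient $Z(s,W,\phi)/L(s,\pi,\As)$ is entire, and of finite order in vertical strips. If $\pi$ is nearly tempered and $s_0\in\C$, it is nonzero at $s_0$ for some choice of $W$ and $\phi$.
\end{enumerate}
\end{theointro}

The proof in \cite{BP} first treats a dense set of tempered representations by comparing two global functional equations. The cusp forms come from the limit multiplicity theorem of \cite{FLM}, and so from the trace formula. An analytic continuation then reaches the nearly tempered representations. It rests on sharp estimates which make the Whittaker functions of an induced family vary holomorphically in Harish-Chandra Schwartz spaces. A second continuation reaches all generic representations.

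We keep the global comparison and replace the rest. In an induced family $\pi_\lambda$, let $f_+(s,\lambda)$ and $f_-(s,\lambda)$ be the right and left sides of (ii). At first they are defined on opposite half-planes, which may be far apart. By Fourier inversion, they are restrictions of a single entire function of $s$ as soon as
$$\int_{\Re s=b}f_+(s,\lambda)e^{s^2+ys}\,ds=\int_{\Re s=-b}f_-(s,\lambda)e^{s^2+ys}\,ds\qquad(y\in\R,\ b\text{ large}).$$
Both sides of this identity are entire in $\lambda$, so it can be tested on any set of parameters that accumulates along the unitary axis. This has three consequences.
\begin{itemize}
\item In families we need only moderate growth of Whittaker functions, since $b$ may be taken as large as we like.
\item A sharp bound is needed for only one representation at a time. It follows by positivity from the theory for pairs.
\item The local components of our cusp forms need not be tempered, but only close to tempered representations. Poincar\'e series provide such forms.
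\end{itemize}

The criterion above is a form of Hecke's equivalence between functional equations and theta relations. Its closest relative is \cite[Proposition 2.8.1]{BP}, which uses a Cauchy integral and starts from an open set of parameters on which the theorem is already known. The passage from Poincar\'e series to weak containment is a known idea: see \cite{BLS}, \cite[\S16.3]{SV} and \cite[Appendix A]{ILM}. The computations of Section \ref{s:aux} and the comparison of Section \ref{s:global} follow \cite{BP}, as do the $p$-adic smoothing in Lemma \ref{crude} and the use of the Kirillov model in Lemma \ref{nonzero}. We prove all of these, and quote no result of \cite{BP}. Besides standard representation theory, our inputs are Theorems \ref{RS} and \ref{global}, which are also inputs of \cite{BP}. The second includes Shankman's comparison of Shahidi's and Artin's factors \cite{Shank}.

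We mention two recent works. Wang \cite{Wang} recovers (ii) for principal series, in the range where both integrals converge, by a local induction with Godement sections modelled on \cite{JLS}. That argument uses the Whittaker estimates of \cite{BP}. Jo and Yadav \cite{JY} express the Archimedean $L$-factor as a finite sum of Zeta integrals, a refinement of (iii) which we do not address.

Part \ref{p:prelim} contains the two bounds for Whittaker functions and the criterion for continuation. In Part \ref{p:zeta}, Sections \ref{s:asai} to \ref{s:aux} collect the local facts. Section \ref{s:global} proves the functional equation for local components of cusp forms, and Section \ref{s:poincare} constructs these forms. The theorem is proved in Sections \ref{s:family} and \ref{s:end}.

\subsection{General notation}

Absolute values $\lvert\cdot\rvert_F$ and $\lvert\cdot\rvert_E$ are normalized, so $\lvert x\rvert_E=\lvert x\rvert_F^2$ for $x\in F$. The Galois conjugate of $z\in E$ is $z^c$. We write $f\ll g$ if $f\leqslant Cg$ for a constant $C$. A \emph{strip} is a set $\{b_1\leqslant\Re s\leqslant b_2\}$ with $b_1,b_2\in\R$. Representations are smooth, and of Casselman--Wallach type in the Archimedean case. We identify an irreducible unitary representation with its space of smooth vectors when convenient.

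\section{Preliminaries}\label{p:prelim}

\subsection{Groups and representations}\label{s:groups}

Let $G=\GL_n$, with diagonal torus $A$ and standard maximal compact subgroups $K_F\subset G(F)$ and $K_E\subset G(E)$. Let $\delta$ and $\delta_E$ be the modular characters of the upper triangular groups over $F$ and $E$, so that $\delta_E=\delta^2$ on $A(F)$. Let $\lVert g\rVert$ be the largest absolute value of an entry of $g$ or $g^{-1}$. For $a\in A(F)$ put
$$t_i=\lvert a_i/a_{i+1}\rvert_F\quad(i<n),\qquad t_n=\lvert a_n\rvert_F,\qquad\text{so that}\quad\lvert\det a\rvert_F=\prod_{i=1}^n t_i^{\,i}.$$
Whittaker models are taken with respect to the character $u\mapsto\psi(\sum_iu_{i,i+1})$ of $N(E)$, again denoted $\psi$. (The character in \cite[\S3.1]{BP} has an extra sign $(-1)^n$. This replaces $\tau$ by $(-1)^n\tau$ and does not change $c(s,\pi)$.)

Let $\sigma_j$ be irreducible unitary square-integrable representations of $\GL_{n_j}(E)$, where $n_1+\cdots+n_r=n$. They define a \emph{family} of normalized induced representations
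$$\pi_\lambda=\sigma_1\lvert\det\rvert_E^{\lambda_1}\times\cdots\times\sigma_r\lvert\det\rvert_E^{\lambda_r},\qquad\lambda\in\C^r.$$
By restriction to $K_E$, all the $\pi_\lambda$ act on one space $V$. If $E=\C$ then $r=n$, and we may and do take $\sigma_j(z)=z^{p_j/2}\bar z^{-p_j/2}$ with $p_j\in\Z$. A family is \emph{cuspidal} if $E=\C$ or if all the $\sigma_j$ are supercuspidal. Put $\theta(\lambda)=\max_j\lvert\Re\lambda_j\rvert$. We use three standard facts.
\begin{enumerate}[(F1)]
\item Every generic irreducible representation is isomorphic to a member of some family \cite[Theorem 9.7]{Zel}, \cite[Theorem 6.2]{Vog}.
\item If $\theta(\lambda)<1/4$, then $\pi_\lambda$ is irreducible \cite{Zel}, \cite{SpV}. These are the nearly tempered representations.
\item For every $\lambda$, the (continuous) Whittaker functionals on $\pi_\lambda$ form a line. It is spanned by the Jacquet functional $J_\lambda$, and $\lambda\mapsto J_\lambda(e)$ is entire for each $e\in V$ \cite{Rod}, \cite{CS}, \cite[\S15.4]{Wall}.
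\end{enumerate}
For a fixed $e\in V$ we write $W_\lambda(g)=J_\lambda(\pi_\lambda(g)e)$.

\subsection{Crude bounds for families of Whittaker functions}

For $x,R\geqslant0$ and $a\in A(F)$, set
$$\beta_{x,R}(a)=\delta(a)\prod_{i=1}^n\max(t_i,t_i^{-1})^{ix}\prod_{i=1}^{n-1}(1+t_i)^{-R}.$$
A set of functions on $G(E)$ \emph{has exponent $x$} if, for every $R$, we have $\lvert W(ak)\rvert\ll\beta_{x,R}(a)$ uniformly for $W$ in the set, $a\in A(F)$ and $k\in K_F$.

\begin{lem}\label{crude}
Let $e\in V$. For each $g$, the function $\lambda\mapsto W_\lambda(g)$ is entire. For each compact $\Omega\subset\C^r$, the set $\{W_\lambda,\widetilde W_\lambda:\lambda\in\Omega\}$ has some exponent.
\end{lem}

\begin{proof}
All bounds below are uniform for $\lambda\in\Omega$. It suffices to find $M$ such that, for all $R$,
\begin{equation}\label{e:crude}
\lvert W_\lambda(ak)\rvert\ll\lVert a\rVert^M\prod_{i<n}(1+t_i)^{-R}.
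\end{equation}
Indeed $\lVert a\rVert^M\ll\beta_{x,0}(a)$ for large $x$, and the right side of \eqref{e:crude} is invariant under $a\mapsto w_na^{-1}w_n$, so the bound passes to $\widetilde W_\lambda$. Let $\lVert\cdot\rVert_0$ be the supremum norm on $V$. Since the $\sigma_j$ are unitary, the Iwasawa decomposition gives $M_0$ with
\begin{equation}\label{e:sup}
\lVert\pi_\lambda(g)e'\rVert_0\ll\lVert g\rVert^{M_0}\lVert e'\rVert_0\qquad(g\in G(E),\ e'\in V).
\end{equation}

Suppose $F$ is $p$-adic, and let $K'$ be a principal congruence subgroup fixing $e$. If $t_i$ is large for some $i<n$, the $i$-th simple root group contains an element $u$ with $\psi(u)\neq1$ and $a^{-1}ua\in K'$, and so $W_\lambda(ak)=0$. We may thus assume that $t_1,\ldots,t_{n-1}$ are bounded above. Then there is a congruence subgroup $K''=K''_+K''_-$, independent of $a$, with $K''_+\subset N(E)\cap\ker\psi$, with $K''_-$ lower triangular, and with $a^{-1}K''_-a\subset K'$. Averaging $\pi_\lambda(ak)e$ over $K''$ therefore does not change its image under $J_\lambda$. The $J_\lambda$ are uniformly bounded on the finite-dimensional space $V^{K''}$, so \eqref{e:sup} gives \eqref{e:crude}.

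Suppose $E=\C$, and let $\lVert\cdot\rVert_\ell$ be the $C^\ell$ norm on $V\subset C^\infty(K_E)$. By Banach--Steinhaus, $\lvert J_\lambda(e')\rvert\ll\lVert e'\rVert_\ell$ for some $\ell$. An element $X$ of degree at most $\ell$ in the enveloping algebra acts on $V$ by a differential operator of order at most $\ell$, whose coefficients are polynomial in $\lambda$. From $\pi_\lambda(X)\pi_\lambda(g)=\pi_\lambda(g)\pi_\lambda(\Ad(g^{-1})X)$ and \eqref{e:sup}, we get $M$ with
$$\lvert J_\lambda(\pi_\lambda(g)e')\rvert\ll\lVert g\rVert^M\lVert e'\rVert_\ell.$$
Choose $X_i$ in the $i$-th simple root space with $d\psi(X_i)\neq0$. For $g=a\in A(\R)$, replacing $e'$ by $\pi_\lambda(X_i)e'$ multiplies the left side by $\lvert d\psi(X_i)\rvert t_i$. For fixed integers $R_i\geqslant0$, the vectors $e'=\prod_i\pi_\lambda(X_i)^{R_i}\pi_\lambda(k)e$ stay in a bounded subset of $V$. This gives \eqref{e:crude}.

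Finally, $\lambda\mapsto\pi_\lambda(g)e$ is holomorphic, with values in a finite-dimensional space in the $p$-adic case. In the Archimedean case the $J_\lambda$ are locally equicontinuous. So $W_\lambda(g)$ is entire by (F3).
\end{proof}

\subsection{Integrals for pairs and a sharp pointwise bound}

The following is \cite[Theorem 2.7]{JPSS} and \cite[Theorems 2.1 and 2.3]{Jac}, combined with the local Langlands correspondence \cite{HT}, \cite{Hen}. We state it for the Fourier transform fixed above (\cite{Jac} uses the inverse character). It holds over any local field of characteristic zero.

\begin{theo}\label{RS}
Let $\pi_1,\pi_2$ be generic irreducible representations of $G(F)$. For $W_1\in\cW(\pi_1,\psi')$, $W_2\in\cW(\pi_2,\psi'^{-1})$ and $\phi\in\cS(F^n)$, the integral $Z(s,W_1W_2,\phi)$ converges absolutely for large $\Re s$. It is the product of the Artin factor $L(s,\pi_1\times\pi_2)$ and an entire function, which is nonzero for some choice of data. Moreover
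$$Z(1-s,\widetilde W_1\widetilde W_2,\widehat\phi)=\omega_{\pi_2}(-1)^{n-1}\gamma(s,\pi_1\times\pi_2,\psi')Z(s,W_1W_2,\phi).$$
\end{theo}

\begin{lem}\label{sharp}
Let $\pi=\pi_\lambda$ with $\theta=\theta(\lambda)<1/4$. Then each $W\in\cW(\pi,\psi)$ has exponent $x$ for every $x>2\theta$.
\end{lem}

\begin{proof}
Let $W'\in\cW(\pi,\psi)$ and let $\Phi\in\cS(E^n)$ be nonnegative. Consider
$$Q(s,W')=\int_{N(E)\backslash G(E)}\lvert W'(g)\rvert^2\Phi(e_ng)\lvert\det g\rvert_E^s\,dg.$$
By Theorem \ref{RS} over $E$, this converges for large $\Re s$. It continues holomorphically to $\Re s>2\theta$, because $L(s,\pi\times\overline\pi)$ has no pole there. The part of the integral where $\lvert\det g\rvert_E\geqslant1$ converges for all $s$. The other part is the Laplace transform of a positive measure on a half-line, so by Landau's lemma its abscissa of convergence, if finite, is a singular point. Hence $Q(x,W')$ converges for $x>2\theta$.

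Let $C$ be a compact neighbourhood of $K_E$ in $G(E)$, and take $\Phi\geqslant1$ on $e_nC$. There are finitely many $W_j\in\cW(\pi,\psi)$ such that
$$\lvert W(ak)\rvert^2\ll\sum_j\int_{aC}\lvert W_j(g)\rvert^2\,dg.$$
In the $p$-adic case $W$ itself will do, by smoothness. In the Archimedean case, take right derivatives of $W$ and use Sobolev's inequality on $C$. The fibres of $aC\to N(E)\backslash G(E)$ lie in translates of $a(CC^{-1}\cap N(E))a^{-1}$, so they have volume $\ll\delta_E(a)$. When $a_n=1$, it follows that
$$\lvert W(ak)\rvert^2\ll\delta_E(a)\lvert\det a\rvert_E^{-x}\sum_jQ(x,W_j),\qquad\text{that is,}\quad\lvert W(ak)\rvert\ll\delta(a)\prod_{i<n}t_i^{-ix}.$$
Since $\lvert\omega_\pi(a_n)\rvert\leqslant\max(t_n,t_n^{-1})^{2n\theta}$, we get $\lvert W(ak)\rvert\ll\beta_{x,0}(a)$ for all $a\in A(F)$. By Lemma \ref{crude}, $W$ also has some exponent $x'$. For $0<\eta<1$ we have
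$$\beta_{x,0}^{1-\eta}\,\beta_{x',R/\eta}^{\eta}=\beta_{(1-\eta)x+\eta x',R}.$$
Taking $x$ close to $2\theta$ and $\eta$ small proves the lemma.
\end{proof}

\subsection{A criterion for holomorphic continuation}

Call a holomorphic function $f$ on an open right or left half-plane \emph{tame} if, on each strip in its domain, $\lvert f(s)\rvert\ll e^{C\lvert\Im s\rvert}$ for some $C$. For such $f$ put
$$\Theta_f(y)=\frac1{2\pi i}\int_{\Re s=b}f(s)e^{s^2+ys}\,ds\qquad(y\in\R).$$
By Cauchy's theorem, this does not depend on the line $\Re s=b$ chosen in the domain.

\begin{lem}\label{hecke}
Let $f_+$ and $f_-$ be tame functions on a right and a left half-plane respectively.
\begin{enumerate}[(i)]
\item If the half-planes overlap and $f_+=f_-$ on the overlap, then $\Theta_{f_+}=\Theta_{f_-}$.
\item If $\Theta_{f_+}=\Theta_{f_-}$, then $f_+$ and $f_-$ are restrictions of one entire function, which is $O(e^{(\Im s)^2})$ on every strip.
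\end{enumerate}
\end{lem}

\begin{proof}
For (i), integrate over a line in the overlap. For (ii), let $\Theta$ be the common function. The formula with $f_+$ gives $\lvert\Theta(y)\rvert\ll e^{by}$ for each large positive $b$, and the formula with $f_-$ gives the same for each large negative $b$. So $\Theta$ decays faster than any exponential at both ends of $\R$. Thus $H(s)=\int_\R\Theta(y)e^{-sy}\,dy$ is entire and bounded on strips. Fourier inversion on each vertical line gives $H(s)=e^{s^2}f_\pm(s)$ on the domain of $f_\pm$. The required function is $e^{-s^2}H(s)$.
\end{proof}

\section{Zeta integrals and proof of the main theorem}\label{p:zeta}

\subsection{Asai factors}\label{s:asai}

Artin factors are normalized as in \cite{Ta}, and $\gamma(s,\nu,\psi')=\epsilon(s,\nu,\psi')L(1-s,\widetilde\nu)/L(s,\nu)$. Let $\eta_{E/F}$ be the quadratic character attached to $E/F$, so that $\lambda_{E/F}(\psi')=\epsilon(\frac12,\eta_{E/F},\psi')$. The Asai factors of $\pi$ are those of $\As(\rho_\pi)$. Here $\rho_\pi$ is the Langlands parameter of $\pi$, and $\As$ is tensor induction from the Weil--Deligne group of $E$ to that of $F$. For a character $\chi$ we have $\As(\chi)=\chi|_{F^\times}$, and in general
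\begin{equation}\label{e:as}
\As\Big(\bigoplus_j\rho_j\Big)=\bigoplus_j\As(\rho_j)\oplus\bigoplus_{i<j}\Ind_E^F(\rho_i\otimes\rho_j^c),\qquad\det\As(\rho_\pi)=\omega_\pi^n|_{F^\times}\cdot\eta_{E/F}^d.
\end{equation}

In a family, we define the Asai factors of $\pi_\lambda$ through $\rho_\lambda=\bigoplus_j\rho_{\sigma_j}\lvert\cdot\rvert_E^{\lambda_j}$, and those of $\widetilde\pi_\lambda$ through its dual. This agrees with the previous definition when $\pi_\lambda$ is irreducible. By \eqref{e:as}, $\As(\rho_\lambda)=\bigoplus_{i\leqslant j}\nu_{ij}\lvert\cdot\rvert_F^{\lambda_i+\lambda_j}$ with $\nu_{ij}$ tempered and independent of $\lambda$. Together with Stirling's formula, this gives the following.
\begin{enumerate}[({A}1)]
\item $L(s,\pi_\lambda,\As)$ has no pole in $\Re s>2\theta(\lambda)$.
\item The functions $L(s,\pi_\lambda,\As)^{-1}$, $L(1-s,\widetilde\pi_\lambda,\As)^{-1}$ and $\big(c(s,\pi_\lambda)\epsilon(s,\pi_\lambda,\As,\psi')\big)^{\pm1}$ are entire in $(s,\lambda)$. They are $O(e^{C\lvert\Im s\rvert})$ on strips, locally uniformly in $\lambda$, and the last two are bounded there.
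\end{enumerate}

In Sections \ref{s:aux} and \ref{s:global} we also meet the split algebra $E=F\times F$. There $\pi=\pi_1\boxtimes\pi_2$, the Asai factors are those of $\pi_1\times\pi_2$, and $\eta_{E/F}$ and $\lambda_{E/F}(\psi')$ are trivial.

\subsection{Convergence and non-vanishing of the local Zeta integrals}

\begin{lem}\label{conv}
Let $\phi\in\cS(F^n)$, and let $W$ run through a set of Whittaker functions with exponent $x$. Then $Z(s,W,\phi)$ converges absolutely for $\Re s>x$. On each strip in this half-plane, the integrand has an integrable majorant independent of $s$ and $W$.
\end{lem}

\begin{proof}
Write $h=ak$, with measure $\delta(a)^{-1}da\,dk$. We have $\lvert\phi(e_nak)\rvert\ll(1+t_n)^{-R}$. So for $x<b_1\leqslant\Re s\leqslant b_2$, the integrand with respect to $da\,dk$ is
$$\ll\prod_{i=1}^n\big(t_i^{ib_1}+t_i^{ib_2}\big)\max(t_i,t_i^{-1})^{ix}(1+t_i)^{-R}.$$
For large $R$, each factor is integrable over $F^\times$.
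\end{proof}

\begin{lem}\label{nonzero}
If $\pi$ is nearly tempered and $\Re s_0\geqslant1/2$, then $Z(s_0,W,\phi)\neq0$ for some $W\in\cW(\pi,\psi)$ and $\phi\in\cS(F^n)$.
\end{lem}

\begin{proof}
The integral converges at $s_0$ by Lemmas \ref{sharp} and \ref{conv}. Let $P\subset G$ be the stabilizer of $e_n$. Integration in stages gives
$$Z(s_0,W,\phi)=\int_{F^n\setminus\{0\}}\phi(v)I(v)\,dv,\qquad I(e_nh)=\int_{N(F)\backslash P(F)}W(ph)\lvert\det ph\rvert_F^{s_0-1}\,dp,$$
with $dp$ right invariant. The function $I$ is continuous: take $h$ in $F^\times K_F$ and apply dominated convergence, using the majorant above with $t_n=1$. By \cite{GK}, \cite[Proposition 5]{Jac2} and \cite{Kem}, every function in $C_c^\infty(N(E)\backslash P(E),\psi)$ is the restriction of some $W$. As $N(F)\backslash P(F)$ is a closed submanifold of $N(E)\backslash P(E)$, we can choose $W$ with $I(e_n)\neq0$. Now take $\phi\geqslant0$ supported near $e_n$, with $\phi(e_n)>0$.
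\end{proof}

\subsection{Local functional equation: the split and unramified cases}\label{s:aux}

In this section $E$ may be split. We say that a pair $(W,\phi)$ \emph{satisfies} (FE) if $Z(s,W,\phi)$ and $Z(s,\widetilde W,\widehat\phi)$ continue meromorphically to $\C$ and
\begin{equation}\tag{FE}
Z(1-s,\widetilde W,\widehat\phi)=c(s,\pi)\gamma(s,\pi,\As,\psi')Z(s,W,\phi).
\end{equation}
We say that $\pi$ satisfies (FE) if all its pairs do.

\begin{lem}\label{scale}
For any two choices of $(\psi,\psi')$, there is a bijection between the corresponding sets of pairs $(W,\phi)$ which preserves both \emph{(FE)} and the condition $Z(s,W,\phi)\not\equiv0$.
\end{lem}

\begin{proof}
It is enough to scale one character at a time by an element $z\in F^\times$.

First replace $\psi$ by $\psi(z\,\cdot)$, so that $\tau$ becomes $z\tau$. Send $W$ to $W_z(g)=W(a_zg)$, where $a_z=\diag(z^{n-1},\ldots,z,1)$. Then
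$$Z(s,W_z,\phi)=\delta(a_z)\lvert z\rvert_F^{-ds}Z(s,W,\phi),\qquad\widetilde{W_z}=\omega_\pi(z)^{n-1}(\widetilde W)_z.$$
So the ratio of the two integrals in (FE) is multiplied by $\omega_\pi(z)^{n-1}\lvert z\rvert_F^{d(2s-1)}$. The same is true of $c(s,\pi)$.

Next replace $\psi'$ by $\psi'(z\,\cdot)$ and keep $\psi$, so that $\tau$ becomes $\tau/z$. Then $\widehat\phi$ becomes $\lvert z\rvert_F^{n/2}\widehat\phi(z\,\cdot)$, and the left side of (FE) is multiplied by $\omega_\pi(z)\lvert z\rvert_F^{n(s-1/2)}$. On the right, $c$ and (by \eqref{e:as}) $\gamma$ are multiplied respectively by
$$\omega_\pi(z)^{1-n}\lvert z\rvert_F^{-n(n-1)(s-1/2)}\eta_{E/F}(z)^{-d}\qquad\text{and}\qquad\omega_\pi(z)^n\lvert z\rvert_F^{n^2(s-1/2)}\eta_{E/F}(z)^d.$$
Their product is the same factor as on the left.
\end{proof}

\begin{lem}\label{aux}
\begin{enumerate}[(i)]
\item Suppose that $F$ is $p$-adic, that $\pi$ is unramified, and that $\psi$ and $\psi'$ have conductors $\cO_E$ and $\cO_F$. Let $W$ be spherical with $W(1)=1$, and let $\phi=\mathbf 1_{\cO_F^n}$. If $K_F$ and $N(\cO_F)$ have volume $1$, then $Z(s,W,\phi)=L(s,\pi,\As)$.
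\item Suppose that $E$ is split, or that $F$ is $p$-adic and $\pi$ is unramified. Then, for any $(\psi,\psi')$, some pair with $Z(s,W,\phi)\not\equiv0$ satisfies \emph{(FE)}.
\end{enumerate}
\end{lem}

\begin{proof}
For split $E$, (i) is \cite[Proposition 2.3]{JS}. Part (ii) is Theorem \ref{RS} when $\tau=(1,-1)$, and follows in general by Lemma \ref{scale}.

Let $E$ be a field, with ramification index $\kappa$ over $F$. Write $\pi=\chi_1\times\cdots\times\chi_n$ with $\chi_i$ unramified. Let $z_i$ be the value of $\chi_i$ at a uniformizer of $E$, and let $X=q_F^{-s}$, where $q_F$ is the order of the residue field of $F$. Shintani's formula \cite{Shin} expresses $W$ through Schur polynomials $s_\mu$, and gives
$$Z(s,W,\phi)=\sum_{\mu_1\geqslant\cdots\geqslant\mu_n\geqslant0}s_{\kappa\mu}(z_1,\ldots,z_n)X^{\mu_1+\cdots+\mu_n}=\prod_i(1-z_i^\kappa X)^{-1}\prod_{i<j}(1-z_iz_jX^{2/\kappa})^{-1}.$$
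The second equality is \cite[I.5, Example 4]{Mac} for $\kappa=1$ and \cite[I.5, Example 5(a)]{Mac} for $\kappa=2$. By \eqref{e:as}, the product is $L(s,\pi,\As)$. This proves (i).

For (ii), Lemma \ref{scale} lets us assume that the characters are as in (i). Such characters exist: write $\cO_E=\cO_F[\zeta]$ and take $\tau=(\zeta-\zeta^c)^{-1}$, which generates the inverse different. Applying (i) to $\pi$ and $\widetilde\pi$, we see that (FE) for the spherical pair reduces to $c(s,\pi)\epsilon(s,\pi,\As,\psi')=1$. Now $\epsilon(s,\chi_i|_{F^\times},\psi')=1$. For $\chi=\chi_i\chi_j$ we have $\epsilon(s,\chi,\psi)=1$, and hence
$$\epsilon(s,\Ind_E^F\chi,\psi')=\lambda_{E/F}(\psi')\,\epsilon(s,\chi,\psi'\circ\Tr_{E/F})=\lambda_{E/F}(\psi')\,\chi(\tau)^{-1}\lvert\tau\rvert_E^{1/2-s}.$$
The product of these terms over $i<j$ is $c(s,\pi)^{-1}$.
\end{proof}

\subsection{The global functional equations}\label{s:global}

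From now on $E$ is again a field. By weak approximation, choose a quadratic extension $k'/k$ of number fields and a place $v_0$ of $k$ such that $k'_{v_0}/k_{v_0}\simeq E/F$ and all Archimedean places other than $v_0$ split in $k'$. Here $k'_v=k'\otimes_kk_v$. Fix a nontrivial character $\Psi'$ of $\bA_k/k$ and an element $\tau_0\in k'^\times$ of trace zero, and put $\Psi(z)=\Psi'(\Tr(\tau_0z))$.

Let $\Pi=\bigotimes_v\Pi_v$ be a unitary cuspidal representation of $G(\bA_{k'})$. Let $S$ be a finite set of places of $k$, containing $v_0$ and the Archimedean places, outside which $k'/k$, $\Pi$, $\Psi$ and $\Psi'$ are unramified. For large $\Re s$, put $L^S(s,\Pi)=\prod_{v\notin S}L(s,\Pi_v,\As)$.

\begin{theo}\label{global}
In each of the following identities, both sides continue meromorphically to $\C$ and are equal there.
\begin{enumerate}[(i)]
\item For $W_v\in\cW(\Pi_v,\Psi_v)$ and $\phi_v\in\cS(k_v^n)$,
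$$L^S(s,\Pi)\prod_{v\in S}Z(s,W_v,\phi_v)=L^S(1-s,\widetilde\Pi)\prod_{v\in S}Z(1-s,\widetilde W_v,\widehat\phi_v).$$
\item $\displaystyle L^S(s,\Pi)=L^S(1-s,\widetilde\Pi)\prod_{v\in S}\gamma(s,\Pi_v,\As,\Psi'_v)$.
\end{enumerate}
\end{theo}

Part (i) is the global functional equation of \cite{Fli1} and \cite[Propositions 5 and 6]{Kab}, with Lemma \ref{aux}(i) used outside $S$. Its left side is the unfolded integral of a cusp form against a mirabolic Eisenstein series, and the identity comes from Poisson summation in that series. As observed in \cite{BP}, Kable's standing assumption that the Archimedean places split is not used in this argument. Part (ii) is Shahidi's functional equation \cite[Theorem 3.5]{Sha3}, \cite{Gold}. His local $\gamma$-factors equal Artin's by \cite{Sha2} at Archimedean places, by \cite{Sha1} and the local Langlands correspondence at split finite places, and by \cite[Theorem 2]{Shank} at the remaining places.

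Fix a finite place $v_1$ of $k$ that splits in $k'$. Let $\cA$ be the set of components $\Pi_{v_0}$ of those unitary cuspidal $\Pi$ that are unramified at every finite place other than $v_0$ and $v_1$. Its members are generic.

\begin{prop}\label{automorphic}
Every member of $\cA$ satisfies \emph{(FE)}.
\end{prop}

\begin{proof}
Let $\Pi$ be as in the definition of $\cA$. By Lemma \ref{scale} we may use the characters $\Psi_{v_0}$ and $\Psi'_{v_0}$. Write $c_v$ and $\gamma_v$ for the factors in (FE) at $v$. We have $c_v=1$ outside $S$, and $\prod_vc_v=1$. The latter holds because $\tau_0\in k'^\times$ and because a quadratic Hecke character has root number $1$.

Each $v\in S\setminus\{v_0\}$ is either split, or finite with $\Pi_v$ unramified. At each such $v$, choose a pair as in Lemma \ref{aux}(ii). Let $(W,\phi)$ be any pair at $v_0$. In Theorem \ref{global}(i), all the factors other than those at $v_0$ are meromorphic and not identically zero. So the two integrals at $v_0$ continue meromorphically. Dividing (i) by (ii) and cancelling the other factors gives
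$$\gamma_{v_0}Z(s,W,\phi)=Z(1-s,\widetilde W,\widehat\phi)\prod_{v\neq v_0}c_v=c_{v_0}^{-1}Z(1-s,\widetilde W,\widehat\phi),$$
which is (FE).
\end{proof}

\subsection{Globalization by Poincar\'e series}\label{s:poincare}

\begin{prop}\label{dense}
In a cuspidal family, every point of $(i\R)^r$ is a limit of parameters $\lambda$ with $\theta(\lambda)<1/4$ and $\pi_\lambda\in\cA$.
\end{prop}

\begin{proof}
Let $R$ denote right translation. We first show that, for $\alpha,f\in C_c^\infty(G(E))$,
\begin{equation}\label{e:weak}
\lVert R(\alpha)f\rVert_{L^2}\leqslant\sup_{\pi\in\cA}\lVert\pi(\alpha)\rVert\cdot\lVert f\rVert_{L^2}.
\end{equation}
Let $w_1,w_2$ be the places of $k'$ above $v_1$. Define $f^0=\bigotimes_wf_w$, over the places $w$ of $k'$ not above $v_0$, as follows.
\begin{itemize}
\item $f_{w_1}$ is a nonzero function obtained by cutting off a supercuspidal matrix coefficient to $\{\lvert\det\rvert=1\}$.
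\item $f_{w_2}$ is the characteristic function of a principal congruence subgroup $U$.
\item $f_w$ is the characteristic function of $G(\cO_w)$ at the other finite places, and any nonzero test function at the Archimedean places.
\end{itemize}
The Poincar\'e series $\mathcal Pf(g)=\sum_{\gamma\in G(k')}(f\otimes f^0)(\gamma g)$ has compact support modulo $G(k')$. It is cuspidal, since the integrals of $f_{w_1}$ along unipotent radicals of proper parabolic subgroups vanish. It is also right invariant under $G(\cO_w)$ for finite $w$ not above $v_0$ or $v_1$. The space of square-integrable functions with these last two properties is a direct integral of the representations $\Pi$ used to define $\cA$. Therefore
$$\lVert\mathcal P(R(\alpha)f)\rVert=\lVert R(\alpha)\mathcal Pf\rVert\leqslant\sup_{\pi\in\cA}\lVert\pi(\alpha)\rVert\cdot\lVert\mathcal Pf\rVert.$$
Let $C$ be the union of the supports of $f\otimes f^0$ and $R(\alpha)f\otimes f^0$. The set $CC^{-1}\cap G(k')$ is finite, and it reduces to $\{1\}$ when $U$ is small enough. Then $\mathcal P$ multiplies the norms of both $f$ and $R(\alpha)f$ by $\lVert f^0\rVert$. This proves \eqref{e:weak}.

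Now let $\lambda\in(i\R)^r$. We may assume that its coordinates are distinct. The tempered representation $\pi_\lambda$ is weakly contained in $L^2(G(E))$, and hence in $\cA$ by \eqref{e:weak}. As it is irreducible, a normalized diagonal matrix coefficient $\varphi$ of $\pi_\lambda$ is a locally uniform limit of diagonal matrix coefficients $\varphi_m$ of representations $\pi^{(m)}\in\cA$ \cite[3.4.10 and 18.1.5]{Dix}. Let $z$ lie in the Bernstein centre if $E$ is $p$-adic, or in the centre of the enveloping algebra if $E=\C$. Write $z(\pi)$ for its eigenvalue on $\pi$. Choose $\alpha\in C_c^\infty(G(E))$ with $\int\alpha\varphi\neq0$. Since $z*\alpha$ is again a test function,
$$z(\pi^{(m)})=\frac{\int(z*\alpha)\varphi_m}{\int\alpha\varphi_m}\longrightarrow\frac{\int(z*\alpha)\varphi}{\int\alpha\varphi}=z(\pi_\lambda).$$

We claim that, for large $m$, the representation $\pi^{(m)}$ is a subquotient of $\pi_{\lambda^{(m)}}$ with $\lambda^{(m)}\to\lambda$. By (F2), this will finish the proof.

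If $E$ is $p$-adic, the Bernstein centre is the ring of regular functions on the variety of cuspidal supports \cite{BD}. So the cuspidal support of $\pi^{(m)}$ tends to that of $\pi_\lambda$. Since the family is cuspidal, it maps $\C^r$ onto a component of this variety, through a covering map followed by a finite quotient. This map is open, and the claim follows.

If $E=\C$, then $\pi^{(m)}$ is induced from characters $z^{a_j}\bar z^{b_j}$, which depend on $m$ and satisfy $a_j-b_j\in\Z$. Convergence of the infinitesimal characters means that the multisets $\{a_j\}$ and $\{b_j\}$ tend to $\{\lambda_j+p_j/2\}$ and $\{\lambda_j-p_j/2\}$. Order the characters so that $a_j\to\lambda_j+p_j/2$. Since $\Im b_j=\Im a_j$ and the $\Im\lambda_j$ are distinct, we must have $b_j\to\lambda_j-p_j/2$. Thus $a_j-b_j=p_j$ for large $m$, and we take $\lambda_j^{(m)}=(a_j+b_j)/2$.
\end{proof}

\subsection{Continuation in a family}\label{s:family}

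Fix a family, a vector $e\in V$ and a function $\phi\in\cS(F^n)$. Put
$$f_+(s,\lambda)=c(s,\pi_\lambda)\,\epsilon(s,\pi_\lambda,\As,\psi')\frac{Z(s,W_\lambda,\phi)}{L(s,\pi_\lambda,\As)},\qquad f_-(s,\lambda)=\frac{Z(1-s,\widetilde W_\lambda,\widehat\phi)}{L(1-s,\widetilde\pi_\lambda,\As)}.$$
Let $\Lambda$ be the set of $\lambda$ such that $\theta(\lambda)<1/4$ and $\pi_\lambda$ satisfies (FE).

\begin{prop}\label{key}
Suppose that the closure of $\Lambda$ contains $(i\R)^r$. Then, for every $\lambda\in\C^r$, the functions $f_+(\cdot,\lambda)$ and $f_-(\cdot,\lambda)$ are restrictions of one entire function, which is $O(e^{(\Im s)^2})$ on every strip.
\end{prop}

\begin{proof}
Let $\lambda$ vary in a ball. By Lemmas \ref{crude} and \ref{conv} and by (A2), there is an $x$ such that $f_+$ and $f_-$ are holomorphic in $(s,\lambda)$ for $\Re s>x$ and $\Re s<1-x$ respectively. They are tame in $s$, with bounds uniform in $\lambda$. Hence, for each $y\in\R$, the function
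$$D_y(\lambda)=\Theta_{f_+(\cdot,\lambda)}(y)-\Theta_{f_-(\cdot,\lambda)}(y)$$
is holomorphic on the ball. It does not depend on the lines of integration, so it is entire on $\C^r$.

Let $\lambda\in\Lambda$. Apply Lemmas \ref{sharp} and \ref{conv} to $\pi_\lambda$ and $\widetilde\pi_\lambda$. They show that $f_+(\cdot,\lambda)$ is tame on $\Re s>2\theta(\lambda)$ and that $f_-(\cdot,\lambda)$ is tame on $\Re s<1-2\theta(\lambda)$. These half-planes overlap, and the two functions agree on the overlap by (FE). So $D_y(\lambda)=0$ by Lemma \ref{hecke}(i).

By continuity, $D_y$ vanishes on $(i\R)^r$. Being entire, it vanishes identically. Lemma \ref{hecke}(ii) now gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:end}

\emph{Step 1: every generic irreducible $\pi$ satisfies} (FE). By Propositions \ref{automorphic} and \ref{dense}, the hypothesis of Proposition \ref{key} holds for every cuspidal family. In such a family, therefore, all the pairs $(W_\lambda,\phi)$ satisfy (FE) with the factors attached to $\rho_\lambda$, whether or not $\pi_\lambda$ is irreducible. If $E=\C$, this suffices by (F1).

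If $E$ is $p$-adic, embed $\pi$ in a member $\pi_\lambda$ of a cuspidal family, by Jacquet's subrepresentation theorem. The twisted Jacquet functor is exact, so the Whittaker functional of $\pi$ extends to $\pi_\lambda$. By (F3), every $W\in\cW(\pi,\psi)$ is then of the form $W_\lambda$. The central characters of $\pi$ and $\pi_\lambda$ agree, and so do their Asai $\gamma$-factors. Indeed, $\rho_\lambda$ is the pullback of $\rho_\pi$ along the map
$$w\mapsto\big(w,\diag(\lvert w\rvert^{1/2},\lvert w\rvert^{-1/2})\big)$$
from the Weil group to its product with $\mathrm{SL}_2(\C)$. This pullback commutes with $\As$ and does not change $\gamma$-factors. So $\pi$ satisfies (FE).

\medskip
\emph{Step 2: convergence and holomorphy.} By (F1), write $\pi=\pi_\lambda$ in some family, not necessarily cuspidal. Every $W\in\cW(\pi,\psi)$ has the form $W_\lambda$, so Lemmas \ref{crude} and \ref{conv} give the convergence in (i). By Step 1, the set $\Lambda$ of this family is all of $\{\theta<1/4\}$. So Proposition \ref{key} applies. Together with (A2), it gives the rest of (i), the identity (ii) and the first assertion of (iii).

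\medskip
\emph{Step 3: non-vanishing.} Let $\pi$ be nearly tempered. If $\Re s_0\geqslant1/2$, then $L(s,\pi,\As)$ has no pole at $s_0$ by (A1), and Lemma \ref{nonzero} gives the required pair. If $\Re s_0<1/2$, apply the same argument to $\widetilde\pi$ and $\psi^{-1}$ at $1-s_0$. The maps $W\mapsto\widetilde W$ and $\phi\mapsto\widehat\phi$ are bijective, so we obtain a pair for which the left side of (ii) is nonzero at $s_0$. Then $Z(s,W,\phi)/L(s,\pi,\As)$ is nonzero at $s_0$ as well. $\blacksquare$

\end{document}
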